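\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fA}{A_\circ}
\newcommand{\Wext}{\widetilde{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof of the motivic Chevalley formula]{A short proof of the Chevalley formula for the motivic Chern classes of Schubert cells}
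\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\lambda$-chain formula of Mihalcea, Naruse and Su for the product of a line bundle $\calL_\lambda$ with the motivic Chern class of a Schubert cell in $G/B$. The proof starts from the defining properties of motivic Chern classes. It uses the left action of the simple reflections on $K_T(G/B)$, and one identity attached to a pair of adjacent alcoves, which we check directly. It needs no Hecke algebras, braid relations, or stable envelopes, and it applies to every integral weight and every $\lambda$-chain, reduced or not.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}
Let $G/B$ be the flag manifold of a complex semisimple group $G$, with maximal torus $T\subset B$ and Weyl group $W$. Each Schubert cell $X(w)^\circ\subset G/B$ has a motivic Chern class $MC_y(X(w)^\circ)\in K_T(G/B)[y]$, see \cite{BSY,AMSS,FRW}, and each integral weight $\lambda$ determines a line bundle $\calL_\lambda=G\times^B\bbC_\lambda$. The subject of this note is the expansion
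\begin{equation}\label{E:chev}
\calL_\lambda\otimes MC_y(X(w)^\circ)=\sum_{u\in W}C^w_{u,\lambda}\,MC_y(X(u)^\circ).
\end{equation}
Mihalcea, Naruse and Su \cite{MNS} calculated the coefficients $C^w_{u,\lambda}$ in terms of $\lambda$-chains. At $y=0$ their result becomes the K-theoretic Chevalley formula of Lenart and Postnikov \cite{LP}. Our goal is to give a direct proof of this result, which we recall next.

Fix a sequence of adjacent alcoves
\begin{equation}\label{E:path}
\fA=A_0\xrightarrow{-\beta_1}A_1\xrightarrow{-\beta_2}\cdots\xrightarrow{-\beta_l}A_l=\fA-\lambda
\end{equation}
starting at the fundamental alcove; the notation is explained at the end of this section. The sequence of roots $(\beta_1,\ldots,\beta_l)$ is called a {\bf $\lambda$-chain}, and it is reduced if $l$ is as small as possible. Let $h_j=H_{-\beta_j,d_j}$ be the hyperplane between $A_{j-1}$ and $A_j$. Denote by $\hat r_j$ the reflection in $h_j$, and by $\tilde r_j$ the reflection in $h_j+\lambda=H_{\beta_j,\langle\lambda,\beta_j^\vee\rangle-d_j}$. For $J=\{j_1<\cdots<j_p\}\subset\{1,\ldots,l\}$ set
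\[
\hat r_{J_<}=\hat r_{j_1}\cdots\hat r_{j_p},\qquad
\tilde r_{J_>}=\tilde r_{j_p}\cdots\tilde r_{j_1},\qquad
n(J)=\#\{j\in J\mid\beta_j<0\}.
\]
For reduced chains, the following is \cite[Theorem 1.1]{MNS}.

\begin{theorem}\label{thm:main}
Let $\lambda$ be any integral weight, let $(\beta_1,\ldots,\beta_l)$ be any $\lambda$-chain, and let $u,w\in W$. Then
\begin{equation}\label{E:plus}
C^w_{u,\lambda}=\sum_J(-1)^{n(J)}(-1-y)^{|J|}(-y)^{\frac{\ell(w)-\ell(u)-|J|}{2}}e^{-w\hat r_{J_<}(-\lambda)},
\end{equation}
summed over all $J$ with $u<us_{\beta_{j_p}}<us_{\beta_{j_p}}s_{\beta_{j_{p-1}}}<\cdots<us_{\beta_{j_p}}\cdots s_{\beta_{j_1}}=w$, and
\begin{equation}\label{E:minus}
C^w_{u,-\lambda}=\sum_J(-1)^{n(J)}(1+y)^{|J|}(-y)^{\frac{\ell(w)-\ell(u)-|J|}{2}}e^{-w\tilde r_{J_>}(\lambda)},
\end{equation}
summed over all $J$ with $u<us_{\beta_{j_1}}<us_{\beta_{j_1}}s_{\beta_{j_2}}<\cdots<us_{\beta_{j_1}}\cdots s_{\beta_{j_p}}=w$.
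\end{theorem}

The idea of the proof is as follows. The right hand side of \eqref{E:plus} is a matrix entry of a product $\Phi=D_\lambda F_l\cdots F_1$, where $F_j$ is a two-term operator attached to the $j$-th step of \eqref{E:path}, and $D_\lambda$ is diagonal. Multiplication by $\calL_\lambda$ is the only linear operator which commutes with the left Weyl group action and scales the class of the point $1.B$ by $e^\lambda$. The second property is clear for $\Phi$. For the first, we observe that the matrix of a simple reflection can be read from the position of the fundamental alcove. The same recipe then defines an operator $S_A$ for every alcove $A$, and we show that
\[
S_{A_j}F_j=F_jS_{A_{j-1}}\qquad\text{and}\qquad S_{\fA}D_\lambda=D_\lambda S_{\fA-\lambda}.
\]
Hence $\Phi$ commutes with $S_{\fA}$. The second identity is immediate from the definitions. The first is Lemma~\ref{lem:wall}, a comparison of two sums with four terms each. In particular, we never have to compare two different alcove paths.

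We know of two earlier routes to Theorem~\ref{thm:main}. The proof in \cite{MNS} lets the affine Hecke algebra act through the left Demazure--Lusztig operators of \cite{MNS:left}, applies a change of basis formula of Ram \cite[Theorem 3.3]{Ram}, and converts folded alcove walks into Bruhat chains by extending a bijection of Lenart \cite{Lenart}. Ram's formula rests on the realization of the affine Hecke algebra by alcove walks. This requires showing that the element attached to an unfolded walk depends only on its endpoint, and that the Bernstein relations hold; see G\"ortz \cite{Goertz}. Lemma~\ref{lem:wall} takes the place of this realization, of Ram's formula, and of the bijection.

Alternatively, one may iterate the wall-crossing formula, proved for stable envelopes by Su, Zhao and Zhong \cite{SZZ}, and for twisted motivic Chern classes by Koncki and Weber \cite[\S 9]{KW}. Here one must first construct a basis for every alcove. In \cite{SZZ} this relies on the existence and uniqueness of stable envelopes, which then have to be compared with motivic Chern classes. In \cite{KW} it relies on classes defined by a resolution of singularities and shown in \cite{KW:twisted} to be independent of it, and the wall-crossing formula is deduced from recursions on Bott--Samelson varieties. Our proof uses only the basis $MC_y(X(w)^\circ)$.

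Several ingredients come from earlier work. The closest source is \cite{KW}: the formula defining $S_A$ is the left recursion which Koncki and Weber prove for their twisted classes, and $F_j$ is the wall-crossing matrix of \cite{SZZ,KW}; see Remark~\ref{rem:KW}. What we add is the observation that both formulae can be taken as definitions, that their compatibility can be checked at an arbitrary wall in a few lines, and that this already implies the theorem. Writing a Chevalley formula as a product of Bruhat operators, and proving it through commutation relations, goes back to \cite{LP}, where the Yang--Baxter equation is established first. The reduction to the point class by means of the left action is taken from \cite{MNS}. The indexing of classes by affine Weyl group elements is that of Lusztig's periodic module \cite{Lusztig}, and the case distinction in Lemma~\ref{lem:wall} is modelled on the classical proof that left and right Hecke operators commute \cite[Chapter 7]{Humphreys}.

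In \S\ref{sec:MC} we calculate the action of a simple reflection on the motivic Chern classes. The identity for one wall is proved in \S\ref{sec:wall}, and Theorem~\ref{thm:main} in \S\ref{sec:chev}.

\subsection*{Notation}
Our conventions agree with \cite{MNS}. The group $G$ is simply connected, $X^*(T)$ is the weight lattice, and the roots of $B$ are positive. We set $X(w)^\circ=BwB/B$, and we write $\ell$ and $<$ for the length and the Bruhat order on $W$. For a root $\beta$, let $\chi(\beta)=0$ if $\beta>0$ and $\chi(\beta)=1$ if $\beta<0$. We use two standard facts: $ws_\beta<w$ if and only if $\beta$ and $w\beta$ have opposite signs; and if $\alpha$ is simple, then $\pm\alpha$ are the only roots whose sign is changed by $s_\alpha$.

The hyperplanes $H_{\beta,d}=\{\nu\mid\langle\nu,\beta^\vee\rangle=d\}$, for roots $\beta$ and integers $d$, cut $X^*(T)\otimes\bbR$ into open alcoves. The fundamental alcove $\fA$ is given by $0<\langle\nu,\beta^\vee\rangle<1$ for all $\beta>0$. We write $A\xrightarrow{-\beta}A'$ if exactly one hyperplane separates the alcoves $A$ and $A'$, this hyperplane has the form $H_{-\beta,d}$, and $-\beta$ points from the side of $A$ to the side of $A'$. The reflection in this hyperplane then exchanges $A$ and $A'$.

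Let $t_\mu$ be the translation by $\mu$. The group $\Wext=\{t_\mu w\mid\mu\in X^*(T),\,w\in W\}$ permutes the hyperplanes and the alcoves, and the reflection in $H_{\beta,d}$ is $t_{d\beta}s_\beta$. The linear part of $x\in\Wext$ is denoted by $\bar x\in W$, so that $x=t_{x(0)}\bar x$.

\section{Motivic Chern classes of Schubert cells}\label{sec:MC}
This section contains all the geometry needed in the proof.

\subsection{Definition of the motivic Chern classes}
For a smooth quasi-projective $T$-variety $X$, let $G_0^T(var/X)$ be the Grothendieck group of quasi-projective $T$-varieties over $X$. For a vector bundle $E$ put $\lambda_y(E)=\sum_i y^i[\wedge^iE]$. The next theorem serves as the definition of the classes.

\begin{theorem}[{\cite[Theorem 4.2]{AMSS}; see also \cite{BSY,FRW}}]\label{thm:MC}
There is a unique family of group homomorphisms $MC_y:G_0^T(var/X)\to K_T(X)[y]$ which commutes with proper equivariant push-forwards and sends $[\id_X]$ to $\lambda_y(T^*_X)$. If $\pi:X'\to X$ is smooth and equivariant, with relative cotangent bundle $T^*_\pi$, then
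\begin{equation}\label{E:VRR}
MC_y[Z\times_XX'\to X']=\lambda_y(T_\pi^*)\cdot\pi^*MC_y[Z\to X].
\end{equation}
\end{theorem}

For a $T$-stable locally closed subvariety $Z\subset X$ we write $MC_y(Z)=MC_y[Z\hookrightarrow X]$. Set
\[
q=-y,\qquad z=q^{1/2}-q^{-1/2},\qquad M_w=MC_y(X(w)^\circ),\qquad m_w=q^{-\ell(w)/2}M_w.
\]
In particular $m_{\id}=[\calO_{1.B}]$. Let $\bbF$ be the fraction field of $K_T(\pt)[q^{1/2}]$, and let $\bbK=K_T(G/B)\otimes_{K_T(\pt)}\bbF$. Since $K_T(G/B)$ is free of rank $|W|$ over $K_T(\pt)$, the space $\bbK$ has dimension $|W|$ and contains $K_T(G/B)[y]$. The restriction of $M_w$ to a fixed point $vB$ vanishes unless $v\le w$. For $v=w$ it is the product of $\lambda_y$ of the cotangent space and $\lambda_{-1}$ of the conormal space of the cell, which is not zero. Thus $\{m_w\}_{w\in W}$ is a basis of $\bbK$.

\subsection{The left Weyl group action}
Let $\alpha$ be a simple root and $s=s_\alpha$. It acts on $\bbF$ by $e^\mu\mapsto e^{s\mu}$, fixing $q^{1/2}$. We call an additive operator $S$ on $\bbK$ {\bf semilinear} if $S(f\kappa)=s(f)S(\kappa)$ for $f\in\bbF$ and $\kappa\in\bbK$. Left multiplication on $G/B$ by a representative of $s$ induces a semilinear ring involution $s^L$ of $\bbK$. It fixes $\calL_\lambda$, because this bundle is $G$-equivariant. By transport of structure and the uniqueness in Theorem~\ref{thm:MC}, it sends $MC_y(Z)$ to $MC_y(sZ)$. We rescale it to
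\[
S=q^{-1/2}(1-qe^{-\alpha})\,s^L ,
\]
leaving the dependence on $\alpha$ out of the notation. The following formula is equivalent to \cite[Theorem 7.6]{MNS:left}. We include a direct proof, by localization on a projective line.

\begin{prop}\label{prop:left}
For every $w\in W$,
\[
Sm_w=\begin{cases}
(1-e^{-\alpha})m_{sw}-z\,m_w&\text{if }sw>w,\\
(1-e^{-\alpha})m_{sw}-ze^{-\alpha}m_w&\text{if }sw<w.
\end{cases}
\]
\end{prop}

\begin{proof}
Assume that $sw>w$. Let $P=B\cup BsB$, and consider
\[
Z=\{(gB,g\xi)\mid g\in P,\ \xi\in X(w)^\circ\}\subset P/B\times G/B.
\]
Let $U_{\pm\alpha}$ be the root subgroups, with $T$ acting by conjugation. The variety $P/B\times G/B$ is covered by the $T$-equivariant open charts $U_{-\alpha}\times G/B$ and $U_\alpha\times G/B$, embedded by $(g,\xi)\mapsto(gB,g\xi)$ and $(g,\xi)\mapsto(gsB,g\xi)$ respectively. In these charts $Z$ is $U_{-\alpha}\times X(w)^\circ$ and $U_\alpha\times sX(w)^\circ$. By \eqref{E:VRR}, the restrictions of $MC_y(Z)$ to the fibres over $1.B$ and $sB$ are therefore
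\[
(1-qe^{\alpha})M_w\qquad\text{and}\qquad(1-qe^{-\alpha})s^LM_w .
\]
Since $sw>w$, the projection to $G/B$ maps the fibre of $Z$ over $1.B$ isomorphically onto $X(w)^\circ$, and the rest of $Z$ isomorphically onto $X(sw)^\circ$. So it pushes $MC_y(Z)$ forward to $M_w+M_{sw}$. In $K_T(P/B)$ we have $1-e^{-\alpha}=[\calO_{sB}]-e^{-\alpha}[\calO_{1.B}]$, as one sees at the two fixed points. Multiplying this by $MC_y(Z)$ and pushing forward to $G/B$ gives
\[
(1-e^{-\alpha})(M_w+M_{sw})=(1-qe^{-\alpha})s^LM_w-(e^{-\alpha}-q)M_w .
\]
After division by $q^{(\ell(w)+1)/2}$ this is the first case:
\begin{equation}\label{E:up}
(S+z)m_w=(1-e^{-\alpha})m_{sw}\qquad(sw>w).
\end{equation}
Now $S^2=q^{-1}(1-qe^{-\alpha})(1-qe^\alpha)=z^2+(1-e^\alpha)(1-e^{-\alpha})$. Applying $S-z$ to \eqref{E:up} and dividing by $1-e^\alpha$, we obtain $(1-e^{-\alpha})m_w=Sm_{sw}+ze^{-\alpha}m_{sw}$. This is the second case, for the element $sw$.
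\end{proof}

\section{Crossing one wall}\label{sec:wall}
In this section we attach operators to alcoves and to walls, and we prove the identity which relates them. We keep the simple root $\alpha$ and the reflection $s=s_\alpha$ fixed.

\subsection{The operators}
Extend the notation $m_w$ from $W$ to $\Wext$ by
\begin{equation}\label{E:mx}
m_x=e^{-x(0)}m_{\bar x},\qquad\text{so that}\qquad m_{t_\mu x}=e^{-\mu}m_x .
\end{equation}
For an alcove $A$, let $k(A)$ be the integer such that $A$ lies between $H_{\alpha,k(A)}$ and $H_{\alpha,k(A)+1}$.

\begin{defin}\label{def:ops}
(a) For an alcove $A$, let $S_A$ be the semilinear operator on $\bbK$ given by
\begin{equation}\label{E:SA}
S_Am_x=(1-e^{-\alpha})m_{sx}-ze^{k(xA)\alpha}m_x .
\end{equation}

(b) For a step $A\xrightarrow{-\beta}A'$, let $r$ be the reflection exchanging $A$ and $A'$, and let $F=F_{A',A}$ be the $\bbF$-linear operator on $\bbK$ given by
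\begin{equation}\label{E:F}
Fm_x=m_x+z\,c(x)\,m_{xr},
\end{equation}
where
\[
c(x)=\chi(\bar x\beta)-\chi(\beta)=\begin{cases}\sgn(\beta)&\text{if }\bar xs_\beta<\bar x,\\0&\text{otherwise.}\end{cases}
\]
\end{defin}

These formulae define the operators when $x$ runs over $W$, and they then hold for all $x\in\Wext$. Indeed, replacing $x$ by $t_\mu x$ multiplies each term of \eqref{E:F} by $e^{-\mu}$. It multiplies each term of \eqref{E:SA} by $e^{-s\mu}$, because $st_\mu=t_{s\mu}s$ and $k(xA+\mu)=k(xA)+\langle\mu,\alpha^\vee\rangle$. Note that $F$ does not depend on $\alpha$.

The integer $k(w\fA)$ equals $0$ if $w^{-1}\alpha>0$, that is, if $sw>w$, and it equals $-1$ otherwise. So Proposition~\ref{prop:left} says exactly that
\begin{equation}\label{E:S0}
S=S_{\fA}.
\end{equation}

\subsection{The intertwining identity}

\begin{lemma}\label{lem:wall}
For any step $A\xrightarrow{-\beta}A'$, the operator $F=F_{A',A}$ satisfies
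\[
S_{A'}F=FS_A .
\]
\end{lemma}

\begin{proof}
Both sides are semilinear, so it suffices to evaluate them on $m_w$ for $w\in W$. Since $wrA'=wA$, we have
\begin{align*}
S_{A'}Fm_w&=(1-e^{-\alpha})\bigl(m_{sw}+zc(w)m_{swr}\bigr)\\
&\qquad-ze^{k(wA')\alpha}m_w-z^2c(w)e^{k(wA)\alpha}m_{wr},\\
FS_Am_w&=(1-e^{-\alpha})\bigl(m_{sw}+zc(sw)m_{swr}\bigr)\\
&\qquad-ze^{k(wA)\alpha}m_w-z^2c(w)e^{k(wA)\alpha}m_{wr}.
\end{align*}
The first and the last terms agree, and it remains to show that
\begin{equation}\label{E:check}
\bigl(e^{k(wA)\alpha}-e^{k(wA')\alpha}\bigr)m_w=\bigl(\chi(sw\beta)-\chi(w\beta)\bigr)(1-e^{-\alpha})\,m_{swr}.
\end{equation}
For this we consider the step $wA\xrightarrow{-w\beta}wA'$.

If $w\beta\ne\pm\alpha$, then this step crosses no hyperplane $H_{\alpha,a}$, and $s$ preserves the sign of $w\beta$. Both sides of \eqref{E:check} are zero.

If $w\beta=\pm\alpha$, then the step crosses some $H_{\alpha,a}$ in the direction $\mp\alpha$. The pair $(k(wA),k(wA'))$ is $(a,a-1)$ for the upper sign and $(a-1,a)$ for the lower sign, while $\chi(sw\beta)-\chi(w\beta)=\pm1$. The reflection in $H_{\alpha,a}$ is $wrw^{-1}=t_{a\alpha}s$, so $swr=t_{-a\alpha}w$ and $m_{swr}=e^{a\alpha}m_w$. Both sides of \eqref{E:check} are equal to $\pm(1-e^{-\alpha})e^{a\alpha}m_w$.
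\end{proof}

\section{Chevalley formulae for the motivic Chern classes}\label{sec:chev}
We first identify the multiplication by $\calL_\lambda$ with a product of operators, and then expand this product. In \cite{MNS} an operator formula of this kind is deduced from the $\lambda$-chain formula; here the order is reversed.

\subsection{Operator formula}
Let $D_\lambda$ be the $\bbF$-linear operator with $D_\lambda m_w=e^{w\lambda}m_w$ for $w\in W$. By \eqref{E:mx}, we have $D_\lambda m_x=m_{xt_{-\lambda}}$ for all $x\in\Wext$.

\begin{theorem}\label{thm:operator}
Consider any path \eqref{E:path}, and set $F_j=F_{A_j,A_{j-1}}$. Then
\[
\calL_\lambda\otimes\kappa=D_\lambda F_l\cdots F_1(\kappa)\qquad\text{for all }\kappa\in\bbK .
\]
\end{theorem}

\begin{proof}
Let $\Phi=D_\lambda F_l\cdots F_1$, and let $\alpha$ be any simple root. Since $xt_{-\lambda}\fA=xA_l$, formula \eqref{E:SA} gives $S_{\fA}D_\lambda=D_\lambda S_{A_l}$. By \eqref{E:S0} and Lemma~\ref{lem:wall},
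\[
S\Phi=D_\lambda S_{A_l}F_l\cdots F_1=D_\lambda F_l\cdots F_1S_{A_0}=\Phi S .
\]
Multiplication by $\calL_\lambda$ also commutes with $S$. Hence the classes $\kappa$ for which $\Phi(\kappa)=\calL_\lambda\otimes\kappa$ form an $\bbF$-subspace which is stable under $S$, for every $\alpha$. This subspace contains $m_{\id}$: each $F_j$ fixes $m_{\id}$ because $c(\id)=0$, and $D_\lambda m_{\id}=e^\lambda m_{\id}=\calL_\lambda\otimes m_{\id}$. By \eqref{E:up} and induction on the length, it contains every $m_w$.
\end{proof}

\subsection{The $\lambda$-chain formulae}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand $F_l\cdots F_1m_w$ by means of \eqref{E:F}, and let $J=\{j_1<\cdots<j_p\}$ record the factors in which the second term is chosen. The resulting term is nonzero exactly when
\[
w>ws_{\beta_{j_1}}>ws_{\beta_{j_1}}s_{\beta_{j_2}}>\cdots>ws_{\beta_{j_1}}\cdots s_{\beta_{j_p}}=:u,
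\]
which is the condition in \eqref{E:plus}. In that case it equals $(-1)^{n(J)}z^{|J|}m_{w\hat r_{J_<}}$. By \eqref{E:mx}, the operator $D_\lambda$ sends $m_{w\hat r_{J_<}}$ to $e^{-w\hat r_{J_<}(-\lambda)}m_u$. So Theorem~\ref{thm:operator} gives
\[
\calL_\lambda\otimes M_w=\sum_J(-1)^{n(J)}z^{|J|}q^{\frac{\ell(w)-\ell(u)}2}e^{-w\hat r_{J_<}(-\lambda)}M_u .
\]
Substituting $z=(q-1)q^{-1/2}$ and $q=-y$ proves \eqref{E:plus}. Each step of the Bruhat chain lowers the length by an odd number, so the exponents of $-y$ are non-negative integers, and the identity holds in $K_T(G/B)[y]$.

Now reverse the path \eqref{E:path} and translate it by $\lambda$. The result is a path from $\fA$ to $\fA+\lambda$, with $(-\lambda)$-chain $(-\beta_l,\ldots,-\beta_1)$ and reflections $\tilde r_l,\ldots,\tilde r_1$. Apply \eqref{E:plus} to this path. The indices in $J$ are now met in the opposite order, $\hat r_{J_<}(-\lambda)$ becomes $\tilde r_{J_>}(\lambda)$, and $n(J)$ becomes $|J|-n(J)$. Since $(-1)^{|J|-n(J)}(-1-y)^{|J|}=(-1)^{n(J)}(1+y)^{|J|}$, we obtain \eqref{E:minus}.
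\end{proof}

\begin{example}
In type $A_2$, with fundamental weights $\varpi_1,\varpi_2$, take $\lambda=\varpi_1-\varpi_2$ and $w=s_2s_1$. The path which crosses $H_{\alpha_1,0}$ and then $H_{\alpha_2,1}$ has $\lambda$-chain $(\alpha_1,-\alpha_2)$, with $\hat r_1=s_1$ and $\hat r_2=t_{\alpha_2}s_2$. Then
\[
F_2F_1m_{s_2s_1}=F_2(m_{s_2s_1}+zm_{s_2})=m_{s_2s_1}+zm_{s_2}-z^2e^{\alpha_2}m_{\id},
\]
the three terms corresponding to $J=\emptyset,\{1\},\{1,2\}$. We have $s_2s_1\lambda=-\varpi_1$ and $s_2\lambda=\lambda+\alpha_2=\varpi_2$. Applying $D_\lambda$ gives
\[
\calL_\lambda\otimes M_{s_2s_1}=e^{-\varpi_1}M_{s_2s_1}-(1+y)e^{\varpi_2}M_{s_2}-(1+y)^2e^{\varpi_2}M_{\id}.
\]
\end{example}

\subsection{Changing the alcoves}
The proof of Theorem~\ref{thm:main} is complete. To finish, we show that path independence and wall-crossing, on which the earlier approaches are built, follow from it.

\begin{corol}\label{cor:path}
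The product $F_{A',A}$ of the operators \eqref{E:F} along a path of adjacent alcoves from $A$ to $A'$ depends only on $A$ and $A'$.
\end{corol}

\begin{proof}
The operators of a step and of its reverse have the form $1+N$ and $1-N$, and $N^2=0$ because $c(x)c(xr)=0$. So they are inverse to each other, and it is enough to consider closed paths based at $\fA$. For these the product is the identity, by Theorem~\ref{thm:operator} with $\lambda=0$.
\end{proof}

For the two shortest paths between opposite alcoves around a face of codimension two, this is the Yang--Baxter equation for the operators \eqref{E:F}.

\begin{remark}\label{rem:KW}
For any alcove $A$ put $m_w^A=F_{\fA,A}m_w$. Then $m^A_{\id}=[\calO_{1.B}]$, and Lemma~\ref{lem:wall} gives
\[
Sm_w^A=(1-e^{-\alpha})m^A_{sw}-ze^{k(wA)\alpha}m_w^A .
\]
This recursion determines the classes $m_w^A$. It is the left recursion proved in \cite{KW} for the normalized twisted motivic Chern classes $q^{-\ell(w)/2}\,\mathrm{mC}(w,\nu)$ with rational slope $\nu\in-A$, so the two families agree. For a step $A\xrightarrow{-\beta}A'$ across $H_{-\beta,d}$, the equality $F_{\fA,A}=F_{\fA,A'}F_{A',A}$ now reads
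\[
m_w^A=m_w^{A'}+z\,c(w)\,e^{d\,w\beta}\,m^{A'}_{ws_\beta},
\]
which is the wall-crossing formula for these classes; compare \cite{SZZ} and \cite[\S 9]{KW}.
\end{remark}

\end{document}
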